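\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathscr{L}_{\Phi}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1} (#2).}

\begin{document}

\title[Large critical data for chemotaxis-fluid flows]{Chemotaxis-Navier-Stokes flows with large critical density and oxygen in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

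\begin{abstract}
We construct global solutions of the chemotaxis-Navier-Stokes equations in $\rn$, $N\geq2$, for nonnegative initial oxygen $c_0\in L^\infty$ and nonnegative initial density $n_0\in\dot B^{-2}_{\infty,\infty}$, both of arbitrary size. Smallness is required only of what drives the fluid: the initial velocity in $BMO^{-1}$, and the product of the norms of the density and of the force. At every time, the maximum of the density is comparable to that of $e^{t\Delta}n_0$, with constants depending only on $N$ and on a bound for $c_0$. The solution is unique if $c_0$ is small or if $n_0$ concentrates little at small scales, which covers all nonnegative $c_0\in L^\infty$ and $n_0\in L^{N/2}$. The main tool is a mean value inequality for the density which is linear and has no smallness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Aerobic bacteria suspended in water swim up the gradient of oxygen, consume it, and set the water in motion by their weight. When the sensitivity is constant and the consumption is linear, the model of Tuval et al.\ \cite{Tu} reads
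\begin{equation}\label{CNS}\tag{CNS}
\begin{cases}
\partial_tc-\Delta c+u\cdot\nabla c=-nc,\\
\partial_tn-\Delta n+u\cdot\nabla n=-\nabla\cdot(n\nabla c),\\
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\pi=-n\nabla\Phi,\qquad\nabla\cdot u=0
\end{cases}
\end{equation}
in $\rn\times(0,T)$. Here $c\geq0$ is the oxygen concentration, $n\geq0$ the cell density, $u$ the velocity, $\pi$ the pressure and $\Phi=\Phi(x)$ a given potential.

Work on \eqref{CNS} has followed two lines. The first treats rough data by perturbation in scaling invariant spaces. Kozono, Miura \& Sugiyama \cite{KMS} used weak Lebesgue spaces, and Besov-Morrey spaces were considered in \cite{YFS,FP}. Our starting point is the work of Diebou \cite{D}, which builds on Koch \& Tataru \cite{KT}. Its main theorem gives global well-posedness when
\begin{equation}\label{old}
\|c_0\|_{L^\infty}+\|n_0\|_{\mathscr L^{-1}_{2,N-2}}+\|u_0\|_{BMO^{-1}}+\|\nabla\Phi\|_{M_{2,N-2}}\quad\text{is small}.
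\end{equation}
The space $\mathscr L^{-1}_{2,N-2}$ consists of divergences of Campanato vector fields, and is replaced by $\dot B^{-1}_{2,2}$ if $N=2$. In the plane, Ferreira \& Lima \cite{FL} allow large measures as density and vorticity, provided $\nabla c_0\in L^2$ and $\|c_0\|_{L^\infty}$ is small.

The second line treats large data by a priori estimates, chiefly the entropy inequality of Duan, Lorz \& Markowich \cite{DLM} and Winkler \cite{W}. Without fluid, Wang, Winkler \& Xiang \cite{WWX} showed that radial measures in a disk are instantly regularized. For $N\geq3$, global regularity long required a smallness condition such as that of Tao \cite{Ta} on $c_0$; see \cite{CLW} for partial regularity. Shi, Wang \& Yang recently removed this condition for smooth data, first for the chemotaxis-Stokes system in $\mathbb R^3$ \cite{SWY1} and then for the fluid-free system in bounded domains of any dimension \cite{SWY2}. They exclude singular points by a limiting argument and an $\varepsilon$-regularity criterion, and obtain boundedness on finite time intervals.

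The aim of this paper is to treat data which are rough and large at once, in all dimensions and with the Navier-Stokes coupling. For nonnegative data we replace \eqref{old} by
\[
\|u_0\|_{BMO^{-1}}\leq\varepsilon_0,\qquad \|n_0\|_{\dot B^{-2}_{\infty,\infty}}\|\nabla\Phi\|_{M_{p,N-p}}\leq\varepsilon,
\]
where $p>1$, $\varepsilon_0$ depends on $N$, and $\varepsilon$ depends on $N$, $p$ and a bound for $c_0$. Qualitative regularity is not enough for this. One needs a scaling invariant estimate which is linear in $n$, and we show that $n$ obeys the same mean value inequality as a nonnegative solution of the heat equation (Theorem \ref{thm:MV}).

The proof shares ingredients with earlier work. The entropy was localized by Chen, Li \& Wang \cite{CLW}. Its uniformity under normalization of the density, and the use of the dissipation $n|\nabla c|^2$ to control fluxes, appear in \cite{SWY1,SWY2}. Those papers also observe that the rescalings of $c$ at any point converge to a constant, and Lemma \ref{lem:energy} below is a quantitative counterpart of that fact. The new points are a homogeneous form of the entropy estimate (Lemma \ref{lem:entropy}) and an iteration over scales which needs neither compactness nor an $\varepsilon$-regularity theorem.

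\section{Function spaces and main results}

Throughout, $N\geq2$ and $1<p\leq2$. System \eqref{CNS} is invariant under translations and under
\begin{equation}\label{scaling}
[c,n,u](x,t)\mapsto[c,r^2n,ru](rx,r^2t),\qquad\Phi(x)\mapsto\Phi(rx),\qquad r>0.
\end{equation}
We write $Q_r(x,t)=B_r(x)\times(t-r^2,t]$ and omit the centre when it is the origin. Averages are denoted by $\fint$ and the heat kernel by $g$.

\begin{definition}
A density is a nonnegative Radon measure $n_0$ on $\rn$ such that $\mu(r):=\sup_xn_0(B_r(x))$ is finite for every $r>0$. For $0<R\leq\infty$ put
\[
\|n_0\|_{\M_R}=\sup_{0<r<R}r^{2-N}\mu(r),\qquad\omega(n_0)=\lim_{R\to0}\|n_0\|_{\M_R}.
\]
We write $n_0\in\M$ if $\|n_0\|_{\M}:=\|n_0\|_{\M_\infty}$ is finite.
\end{definition}

Recall from \cite{D} that $\|f\|^2_{\mathscr L^{-1}_{2,N-2}}\approx\sup_{x,r}r^{2-N}\int_0^{r^2}\!\int_{B_r(x)}|e^{t\Delta}f|^2$. The class $\overline{V\mathscr L^{-1}_{2,N-2}}$ is defined by requiring that the supremum over $r<R$ tend to $0$ with $R$. The next lemma is proved in the Appendix.

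\begin{lemma}\label{lem:M}\leavevmode
\begin{enumerate}
\item[(a)] For every density, $\|e^{t\Delta}n_0\|_\infty\approx t^{-N/2}\mu(\sqrt t)$. Hence $\M$ is the cone of nonnegative elements of $\dot B^{-2}_{\infty,\infty}$, with equivalent norms.
\item[(b)] Let $E\hookrightarrow\mathcal S'$ be a Banach space whose norm is invariant under the maps $f\mapsto r^2f(x+r\,\cdot)$. Then every nonnegative element of $E$ lies in $\M$.
\item[(c)] Surface measure on a plane of codimension two lies in $\M$, but not in $\mathscr L^{-1}_{2,N-2}$ (nor in $\dot B^{-1}_{2,2}$ if $N=2$).
\item[(d)] A density in $L^{N/2}$ or in $\overline{V\mathscr L^{-1}_{2,N-2}}$ has $\omega(n_0)=0$. If $N=2$, then $\M$ consists of the finite nonnegative measures and $\omega(n_0)=\max_xn_0(\{x\})$.
\end{enumerate}
\end{lemma}

The force is measured in the Morrey norm
\[
\|\nabla\Phi\|_{M_{p,N-p}}=\sup_{x,\,r>0}r\Big(\fint_{B_r(x)}|\nabla\Phi|^p\Big)^{1/p},
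\]
which we abbreviate to $\|\nabla\Phi\|$ and always assume finite. For $0<T\leq\infty$ and $l=1,2$, let $|u|_T=\sup_{0<t<T}\sqrt t\,\|u(t)\|_\infty$ and
\begin{align*}
\|u\|_{\X_T}&=|u|_T+\sup_{x,\;0<r^2<T}\Big(\int_0^{r^2}\!\!\fint_{B_r(x)}|u|^2\Big)^{1/2},\\
\|f\|_{\Y_{l,T}}&=\sup_{x,\;0<t<T,\;0<r^2<T}(t+r^2)^{l/2}\fint_{B_r(x)}|f(y,t)|\,dy.
\end{align*}
Thus $\X_T$ is the Koch-Tataru space. Letting $r\to0$ shows that $t^{l/2}\|f(t)\|_\infty\leq\|f\|_{\Y_{l,T}}$. Following \cite{KT}, we use the norm $\|u_0\|_{BMO^{-1}_R}=\|e^{t\Delta}u_0\|_{\X_{R^2}}$. The indices $R$ and $T$ are dropped when they are infinite. With $\mathbf P$ the Leray projection, set
\[
\B(u,v)=\int_0^te^{(t-s)\Delta}\mathbf P\nabla\cdot(u\otimes v)\,ds,\qquad\LL f=\int_0^te^{(t-s)\Delta}\mathbf P(f\nabla\Phi)\,ds.
\]

\begin{definition}\label{def:sol}
A triple $[c,n,u]$ is a solution on $(0,T)$ with data $[c_0,n_0,u_0]$ if the following hold whenever $0<\tau<T'<T$.
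\begin{enumerate}
\item[(i)] The functions $c,n\geq0$ are of class $C^{2,1}$ and solve the first two equations of \eqref{CNS}, and $\nabla\cdot u=0$. On $\rn\times[\tau,T']$, $n$ is bounded and $u$ is bounded and H\"older continuous.
\item[(ii)] One has $c\leq\|c_0\|_\infty$ and $\sup_{x,\,t<T'}\int_{B_1(x)}n(t)<\infty$. As $t\to0$, $c(t)\to c_0$ and $n(t)\to n_0$ in distributions.
\item[(iii)] $u\in\X_{T'}$ and $u=e^{t\Delta}u_0-\B(u,u)-\LL n$, with absolutely convergent integrals.
\end{enumerate}
\end{definition}

We can now state the main results.

\begin{theorem}[Global existence]\label{thm:E}
There is $\varepsilon_0=\varepsilon_0(N)>0$, and for each $K>0$ there is $\varepsilon=\varepsilon(N,p,K)>0$, with the following property. Let $0\leq c_0\leq K$, let $n_0$ be a density and let $\nabla\cdot u_0=0$. Assume
\begin{equation}\label{small}
\|u_0\|_{BMO^{-1}}\leq\varepsilon_0,\qquad\|n_0\|_{\M}\,\|\nabla\Phi\|_{M_{p,N-p}}\leq\varepsilon,
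\end{equation}
where the product is read as $0$ if $\nabla\Phi=0$. Then \eqref{CNS} has a solution on $(0,\infty)$ with $\|u\|_{\X}\leq4\varepsilon_0$. For all $t>0$,
\begin{gather}
C^{-1}\|e^{t\Delta}n_0\|_\infty\leq\|n(t)\|_\infty\leq C\|e^{t\Delta}n_0\|_\infty,\label{bd-n}\\
\|\nabla c(t)\|_\infty^2\leq C\big(t^{-1}+\|e^{t\Delta}n_0\|_\infty\big),\label{bd-c}
\end{gather}
with $C=C(N,K)$. If $n_0\in\M$, then $\|n\|_{\Y_2}\leq C\|n_0\|_\M$ and $\nabla c\in\X$. If $n_0$ has finite mass, this mass is conserved.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:U}
The constant $\varepsilon$ can be chosen so that the following also holds. Assume in addition that $\omega(n_0)$ is finite and
\begin{equation}\label{uniq}
\|c_0\|_\infty\,\omega(n_0)\big(1+\omega(n_0)\big)<\varepsilon.
\end{equation}
Then there is exactly one solution with $\|u\|_\X\leq4\varepsilon_0$.

It depends continuously on the data in the following sense. Let $[c_0^j,n_0^j,u_0^j]$ satisfy the hypotheses of Theorem \ref{thm:E}, with $\sup_{j,x}n_0^j(B_1(x))<\infty$, and converge to $[c_0,n_0,u_0]$ in $L^\infty\times\mathcal D'\times BMO^{-1}$. Then the solutions constructed from them converge to it locally uniformly for $t>0$.
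\end{theorem}

By Lemma \ref{lem:M}, condition \eqref{uniq} holds for every $c_0$ and every $n_0\in L^{N/2}$. When $N=2$ it holds for every finite measure with sufficiently small atoms. It also holds for any given $n_0\in\M$ once $c_0$ is small.

\begin{theorem}[Local well-posedness]\label{thm:L}
Theorems \ref{thm:E} and \ref{thm:U} remain true on a finite interval $(0,T)$ if $BMO^{-1}$, $\M$, $\X$, $\Y_2$ are replaced by $BMO^{-1}_{\sqrt T}$, $\M_{\sqrt T}$, $\X_T$, $\Y_{2,T}$. In particular, if $\omega(n_0)=0$ and $\|u_0\|_{BMO^{-1}_R}\to0$ as $R\to0$, the problem is locally well-posed whatever the sizes of $c_0$ and $\nabla\Phi$.
\end{theorem}

These theorems rest on the following local estimate, in which $u$ need not solve any fluid equation.

\begin{theorem}[Mean value inequality]\label{thm:MV}
Let $u$ be continuous and divergence-free in $Q_R(z)$, with $R|u|\leq1$. Let $c,n$ be positive $C^{2,1}$ solutions of the first two equations of \eqref{CNS} in $Q_R(z)$, with $c\leq K$. Then, with $C=C(N,K)$,
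\[
\sup_{Q_{R/2}(z)}n\leq C\fint_{Q_R(z)}n,\qquad\sup_{Q_{R/2}(z)}|\nabla c|^2\leq C\Big(R^{-2}+\fint_{Q_R(z)}n\Big).
\]
\end{theorem}

\subsection*{Optimality of main results}
By Lemma \ref{lem:M}(b), no critical space contains a nonnegative density outside $\M$. By (c), the class $\M$ is strictly larger than the nonnegative cone of the space used in \cite{D}. The two-sided bound \eqref{bd-n} shows that the decay $\|n(t)\|_\infty\lesssim t^{-1}$ holds if and only if $n_0\in\M$. A restriction on $u_0$ is to be expected, because the case $n_0=0$ contains the Navier-Stokes equations. For those, large periodic data in $BMO^{-1}$ can produce two solutions which are smooth for $t>0$ \cite{CP}.

We do not know whether uniqueness persists when \eqref{uniq} fails, nor whether the second condition in \eqref{small} is necessary.

\begin{remark}
For nonnegative data, Theorems \ref{thm:E} and \ref{thm:L} answer the question in \cite[Section 2]{D} about smallness of the force. Any force is allowed globally if $n_0$ is small in relation to it, and locally if $\omega(n_0)=0$. Nonnegativity is essential to our proofs, so the small sign-changing data of \cite{D} are not covered. Nor do we recover the large fluid data of \cite{FL,SWY1} or the boundary theory of \cite{SWY2}.
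\end{remark}

\begin{remark}
If $\nabla\Phi=0$, and in particular for the fluid-free system, Theorem \ref{thm:E} applies to supercritical densities such as Dirac masses in any dimension. It also gives $\|n(t)\|_\infty\leq Ct^{-N/(2q)}\|n_0\|_{L^q}$ for all $t>0$ and $1\leq q\leq\infty$. For the full system, Theorem \ref{thm:MV} shows that a locally integrable density cannot blow up at a point near which the velocity stays bounded.
\end{remark}

\section{Preliminaries and auxiliary results}

Unless otherwise indicated, constants $C$ depend only on $N$ and $K$, and also on $p$ when $\Phi$ is involved. We put $r_j=2^{-j}$. For nonnegative sequences indexed by $j\geq0$ we use the discrete Gronwall lemma:
\begin{equation}\label{gron}
x_k\leq a+\sum_{j<k}\theta_jx_j\ \text{ for all }k\leq l\quad\Longrightarrow\quad x_l\leq a\exp\Big(\sum_{j<l}\theta_j\Big).
\end{equation}
We use the classical linear parabolic theory \cite{LSU,Li}: maximum principles, Harnack's inequality for bounded drifts, and the $W^{2,1}_q$ and Schauder estimates. In particular, if $\partial_tw-\Delta w+V\cdot\nabla w=f$ in $Q_r(z)$ and $r|V|\leq A$, then
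\begin{equation}\label{grad}
r|\nabla w(z)|\leq C(N,A)\Big(\osc_{Q_r(z)}w+r^2\sup_{Q_r(z)}|f|\Big).
\end{equation}

\subsection{Linear estimates}

\begin{lemma}\label{lem:dyadic}
Let $w$ and $F$ be bounded and continuous, with $\partial_tw-\Delta w=\nabla\cdot F$ in $Q_1$ in the sense of distributions. Then for $k\geq0$,
\begin{equation}\label{dyadic}
\fint_{Q_{r_k}}|w|\leq C\fint_{Q_1}|w|+C\sum_{j<k}r_j\fint_{Q_{r_j}}|F|.
\end{equation}
If the equation holds in $Q_r(z)$ and $|F|\leq Ar^{-1}|w|+F_0$ there, with constants $A$ and $F_0$, then
\begin{equation}\label{linMV}
|w(z)|\leq C(N,A)\Big(\fint_{Q_r(z)}|w|+rF_0\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may take $k\geq1$. Write $w=h+\nabla g*(F\mathbf 1_{Q_1})$, with convolution in space and time. Then $h$ is caloric in $Q_1$. Since $\|\nabla g\|_{L^1(\rn\times(0,r^2))}\leq Cr$, we have
\[
\sup_{Q_{1/2}}|h|\leq C\iint_{Q_1}|h|\leq C\iint_{Q_1}(|w|+|F|).
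\]
By the same $L^1$ bound, the part of $F$ in $Q_{r_{k-1}}$ contributes at most $Cr_{k-1}\fint_{Q_{r_{k-1}}}|F|$ to the left side of \eqref{dyadic}. For $j\leq k-2$, the shell $Q_{r_j}\setminus Q_{r_{j+1}}$ is at parabolic distance at least $r_j/4$ from $Q_{r_k}$. As $|\nabla g(x,t)|\leq C(|x|+\sqrt t)^{-N-1}$, this shell contributes at most $Cr_j\fint_{Q_{r_j}}|F|$. This proves \eqref{dyadic}. For \eqref{linMV}, rescale to $r=1$, apply \eqref{gron} to \eqref{dyadic} and let $k\to\infty$.
\end{proof}

When $c_0$ is large and discontinuous, $\sqrt t\,\nabla c$ need not be small for short times. The next lemma substitutes for such smallness in the uniqueness proof.

\begin{lemma}\label{lem:adjoint}
Let $0<t\leq R^2$. Let $V$ be H\"older continuous on each strip $\rn\times[\tau,t]$, $\tau>0$, with $\sqrt s\,|V(x,s)|\leq A$. Let $\psi$ be the bounded solution of
\[
\partial_s\psi+\Delta\psi+V\cdot\nabla\psi=0\quad(0<s<t),\qquad\psi(t)\in C_c^\infty(B_R(x_0)),\quad|\psi(t)|\leq1.
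\]
Put $\rho(x)=\exp(-\sqrt{1+|x-x_0|^2/R^2})$. There are $\beta,C>0$, depending only on $N$ and $A$, such that
\[
|\psi(x,s)|\leq C\rho(x),\qquad|\nabla\psi(x,s)|\leq C\rho(x)\big(s^{-1/2}(s/t)^\beta+(t-s)^{-1/2}\big).
\]
Moreover, $\psi(s)$ converges uniformly as $s\to0$.
\end{lemma}

\begin{proof}
The first bound follows by comparison with the supersolution
\[
e^2\rho(x)\exp\Big(C\int_s^t\big(R^{-2}+R^{-1}\sigma^{-1/2}\big)\,d\sigma\Big).
\]
Fix $L\geq2$ with $L^2\geq8N+16AL$, and set $\mathcal C_r=B_{Lr/2}(x)\times(0,r^2]$. We claim that for some $\eta=\eta(N,A)>0$,
\begin{equation}\label{oscdecay}
\osc_{\mathcal C_r}\psi\leq(1-\eta)\osc_{\mathcal C_{4r}}\psi\qquad\text{if }16r^2\leq t.
\end{equation}
By scaling and translation take $r=1$ and $x=0$. After an affine change of $\psi$ we may assume that its infimum and supremum on $\mathcal C_4$ are $0$ and $1$, and that $\psi(0,8)\geq1/2$. The drift is bounded for $s\geq1/2$. So Harnack's inequality, in reversed time, gives $\psi\geq2\eta$ on $B_L\times\{1\}$. The function
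\[
h(y,s)=L^2-|y|^2-2N(1-s)-4AL(1-\sqrt s)
\]
satisfies $\partial_sh+\Delta h+V\cdot\nabla h\geq0$ and $h\leq L^2$ in $B_L\times(0,1]$. It is nonpositive on the lateral boundary and is at least $L^2/2$ on $\mathcal C_1$. By comparison, $\psi\geq2\eta L^{-2}h\geq\eta$ on $\mathcal C_1$, which proves \eqref{oscdecay}.

Iteration gives $\osc_{\mathcal C_r}\psi\leq C\rho(x)(r^2/t)^\beta$ for $r^2\leq t$, and hence the uniform convergence. The gradient bound follows from \eqref{grad}, in reversed time, on $B_r(x)\times[s,s+r^2)$ with $r^2=\min(s,t-s)$.
\end{proof}

\subsection{Bilinear estimates}

\begin{lemma}\label{lem:bilinear}
There is $C_0=C_0(N)\geq1$ such that for $0<T\leq\infty$,
\begin{gather}
\|\B(u,v)\|_{\X_T}\leq C_0\|u\|_{\X_T}\|v\|_{\X_T},\qquad\|w\|_{\X_T}\leq C_0\|w\|_{\Y_{1,T}},\label{BX}\\
\|\B(u,w)\|_{\Y_{1,T}}+\|\B(w,u)\|_{\Y_{1,T}}\leq C_0|u|_T\|w\|_{\Y_{1,T}},\label{BY}\\
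\|\LL f\|_{\Y_{1,T}}\leq C(N,p)\|\nabla\Phi\|\,\|f\|_{\Y_{2,T}}.\label{LY}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality in \eqref{BX} is the bilinear estimate of \cite{KT}; for finite $T$, extend $u$ and $v$ by zero. The second follows from $\fint_{B_r(x)}|w(t)|^2\leq t^{-1/2}r^{-1}\|w\|^2_{\Y_{1,T}}$.

Let $0<s<t<T$, $\tau=t-s$ and $r^2<T$. The kernels of $e^{\tau\Delta}\mathbf P$ and $e^{\tau\Delta}\mathbf P\nabla\cdot$ are bounded by $C(\sqrt\tau+|x|)^{-N}$ and $C(\sqrt\tau+|x|)^{-N-1}$ respectively \cite[Chapter 11]{L}. If $|k(x)|\leq\sqrt\tau(\sqrt\tau+|x|)^{-N-1}$, then
\begin{equation}\label{conv}
\fint_{B_r(x)}|k*f(s)|\leq C(t+r^2)^{-l/2}\|f\|_{\Y_{l,T}}.
\end{equation}
For $r^2\geq\tau$ this is Minkowski's inequality. For $r^2<\tau$ it follows by covering $\rn$ with balls of radius $\sqrt\tau$. Since $\int_0^t\tau^{-1/2}s^{-1/2}ds=\pi$, we obtain \eqref{BY}.

For \eqref{LY}, normalize both norms on the right to be $1$ and put $\sigma=\max(r,\sqrt\tau)$. For $\varrho\geq\sigma$, H\"older's inequality and a covering by balls of radius $\sigma$ give
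\[
\fint_{B_\varrho(y)}|f(s)\nabla\Phi|\leq\varrho^{-1}\|f(s)\|_\infty^{1/p}\Big(\fint_{B_\varrho(y)}|f(s)|\Big)^{1/p'}\leq C\varrho^{-1}s^{-1/p}(t+r^2)^{-1/p'}.
\]
The kernel bound implies
\begin{equation}\label{oseen}
|e^{\tau\Delta}\mathbf PG(y)|\leq C\sum_{j\geq0}\fint_{B_{2^j\sqrt\tau}(y)}|G|.
\end{equation}
Average this over $y\in B_r(x)$ and use the preceding bound with $\varrho=\max(r,2^j\sqrt\tau)$. This yields
\begin{equation}\label{Lpoint}
\fint_{B_r(x)}|e^{\tau\Delta}\mathbf P(f(s)\nabla\Phi)|\leq Cs^{-1/p}(t+r^2)^{-1/p'}\sigma^{-1}\Big(1+\log\frac\sigma{\sqrt\tau}\Big).
\end{equation}
If $r^2\leq t$, bound the product of the last two factors by $\tau^{-1/2}$. The integral over $0<s<t$ is then at most $Ct^{-1/2}$. If $r^2>t$, then $\sigma=r$ and the integral is at most $Cr^{-1}(t/r^2)^{1/p'}(1+\log(r^2/t))\leq Cr^{-1}$.
\end{proof}

We enlarge $C_0$ so that also $\int_0^t\|\nabla g(t-s)\|_{L^1}s^{-1/2}ds\leq C_0$, and fix
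\[
\varepsilon_0=1/(16C_0).
\]
We next record the standard theory for bounded data.

\begin{lemma}\label{lem:local}
Let $c_0,n_0\geq0$ and a divergence-free $u_0$ be bounded together with all their derivatives. Then there is a solution on a maximal interval $(0,T_*)$ such that $c,\nabla c,n,u$ are bounded and H\"older continuous on $\rn\times[0,T']$ for $T'<T_*$. If $T_*<\infty$, they are not all bounded up to $T_*$.

For any solution, bounds for $c,n,u$ on $\rn\times[\tau,T']$ give bounds on $\rn\times[2\tau,T']$ for $c,n$ in $C^{2+\gamma,1+\gamma/2}$ and for $u$ in $C^{\gamma,\gamma/2}$, $0<\gamma<1$. Two solutions which agree at a positive time agree afterwards.
\end{lemma}

\begin{proof}
By \eqref{oseen}, $\|e^{\sigma\Delta}\mathbf P(f\nabla\Phi)\|_\infty\leq C\sigma^{-1/2}\|\nabla\Phi\|\|f\|_\infty$. The operators $\nabla e^{\sigma\Delta}$ and $e^{\sigma\Delta}\mathbf P\nabla\cdot$ also have norm $O(\sigma^{-1/2})$ on $L^\infty$. So the Duhamel formulation of \eqref{CNS} is a contraction for $[c,n,u]\in W^{1,\infty}\times L^\infty\times L^\infty$ on a time interval determined by these norms. This gives existence and the continuation criterion. It also gives uniqueness from positive times, where $\nabla c$ is bounded by \eqref{grad}.

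The same operator bounds, with $e^{\sigma\Delta}=e^{\sigma\Delta/2}e^{\sigma\Delta/2}$, give H\"older estimates for $c,\nabla c,n,u$. Schauder estimates then apply first to $c$, next to $n$ in divergence form, and finally to $n$ in nondivergence form. For smooth data they hold up to $t=0$, and the maximum principle gives $n\geq0$ and $0\leq c\leq\|c_0\|_\infty$.
\end{proof}

\subsection{Energy and entropy estimates}

Call $[c,n,u]$ \emph{admissible} if the following hold on $\overline{Q_2}$: the field $u$ is continuous and divergence-free with $|u|\leq1$, and $c,n$ are positive $C^{2,1}$ solutions of the first two equations of \eqref{CNS} with $c\leq K$. Rescaling a cylinder $Q_{2r}(z)\subset Q_2$ to $Q_2$ by \eqref{scaling} preserves admissibility. Fix a smooth $\zeta$ with $0\leq\zeta\leq1$ which equals $1$ on $Q_1$ and vanishes near the parabolic boundary of $Q_2$.

\begin{lemma}\label{lem:energy}
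An admissible triple satisfies
\[
\iint_{Q_1}\big(nc+|\nabla c|^2\big)+\iint_{Q_1}g(x,-t)|\nabla c|^2\leq C.
\]
\end{lemma}

\begin{proof}
The bounded function $h=c+c^2/2$ satisfies $\partial_th-\Delta h+u\cdot\nabla h\leq-nc-|\nabla c|^2$. Test with $\phi=\zeta\,g(x,\delta-t)$, $0<\delta\leq1$, to get
\[
\iint_{Q_2}\phi\,(nc+|\nabla c|^2)\leq\iint_{Q_2}h\,(\partial_t\phi+\Delta\phi+u\cdot\nabla\phi)\leq C\int_0^5\!\!\int_{\rn}(g+|\nabla g|)\leq C.
\]
Take $\delta=1$ for the first integral and let $\delta\to0$ for the second.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $q=1+2/N$ and $\alpha=1/(N+1)$. For an admissible triple put $\Lambda=\iint_{Q_2}(n+|\nabla c|)$. Then
\begin{gather}
\|n\|_{L^q(Q_1)}+\iint_{Q_1}\frac{n|\nabla c|^2}c\leq C\Lambda,\label{RH}\\
\iint_{Q_1}n|\nabla c|\leq C\min\Big\{\Lambda\Big(\iint_{Q_1}|\nabla c|\Big)^\alpha,\ \Lambda^{1/2}\Big\}.\label{flux}
\end{gather}
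\end{lemma}

\begin{proof}
Let $\phi=\zeta^4$, so that $|\nabla\phi|\leq C\zeta^3$ and $|\partial_t\phi|+|\Delta\phi|\leq C\zeta^2$. Spatial integrals are over $B_2$.

\step1{The oxygen} Put $\ell=\log c$, $I=\frac12c|\nabla\ell|^2$ and
\[
J=\int\phi c|\nabla^2\ell|^2,\qquad J'=\int\phi c|\nabla\ell|^4.
\]
As in \cite{W}, integration by parts gives $J'=-\int c\,\nabla\cdot(\phi|\nabla\ell|^2\nabla\ell)$. Hence $J'\leq CJ+C\int\zeta^2I$ by Young's inequality. On the other hand,
\[
2\zeta^2I=(\phi c|\nabla\ell|^4)^{1/3}(\zeta|\nabla c|)^{2/3},
\]
so $\int\zeta^2I\leq\eta J'+C_\eta\int|\nabla c|$ for every $\eta>0$. Combining the two bounds, we find for every $\eta>0$
\begin{equation}\label{absorb}
J'\leq CJ+C\int|\nabla c|,\qquad\int\zeta^2I\leq\eta J+C_\eta\int|\nabla c|.
\end{equation}

For any smooth positive $c$, with $h=\partial_tc-\Delta c$, direct computation gives
\[
(\partial_t-\Delta)I=-c|\nabla^2\ell|^2+\nabla\ell\cdot\nabla h-\tfrac12|\nabla\ell|^2h.
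\]
Therefore
\[
\frac d{dt}\int\phi I+J=\int(\partial_t\phi+\Delta\phi)I-\int h\Big(\nabla\cdot(\phi\nabla\ell)+\tfrac12\phi|\nabla\ell|^2\Big),
\]
and this identity extends to $c\in C^{2,1}$ by approximation. In our case $h=-nc-u\cdot\nabla c$. The term $-nc$ contributes $-\int\phi\nabla n\cdot\nabla c-\int\phi nI$ to the right side. Since $|u|\leq1$, the term $-u\cdot\nabla c$ contributes at most
\[
C\int c|\nabla\ell|\big(|\nabla\phi||\nabla\ell|+\phi|\nabla^2\ell|+\phi|\nabla\ell|^2\big)\leq\eta(J+J')+C_\eta\int\zeta^2I.
\]
Choose $\eta$ small here and then apply \eqref{absorb}. We arrive at
\begin{equation}\label{fisher}
\frac d{dt}\int\phi I+\int\phi nI\leq-\int\phi\nabla n\cdot\nabla c+C\int|\nabla c|.
\end{equation}

\step2{The density} Put $m=n/\Lambda$ and $H=m\log m-m+1\geq0$. Then $\iint_{Q_2}m\leq1$. Multiplying the equation for $n$ by $\phi\log m$ gives
\begin{align*}
\Lambda\Big(\frac d{dt}\int\phi H+\int\phi\frac{|\nabla m|^2}m\Big)={}&\Lambda\int(\partial_t\phi+\Delta\phi+u\cdot\nabla\phi)H\\
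&+\int\phi\nabla n\cdot\nabla c+\int n\log m\,\nabla c\cdot\nabla\phi.
\end{align*}
Because $|\nabla c|^2\leq2KI$, the last term is at most $\frac12\int\phi nI+C\Lambda\int\zeta^2m\log^2m$. Now add \eqref{fisher}, so that the terms $\int\phi\nabla n\cdot\nabla c$ cancel. Divide by $\Lambda$ and integrate in time. With $\sigma=1/(N+2)$ we have $H+m\log^2m\leq C(1+m^{1+\sigma})$, and also $m\leq H+2$. Thus
\begin{equation}\label{ent}
\sup_t\int\phi m+\iint\phi\frac{|\nabla m|^2}m+\frac1\Lambda\iint\phi nI\leq C+C\iint\zeta^2m^{1+\sigma}.
\end{equation}

Let $X=\|\phi m\|_{L^q(Q_2)}$, which is finite. Since $\frac1{2q}+\frac12+\sigma=1$, H\"older's inequality gives
\[
\iint\zeta^2m^{1+\sigma}=\iint(\phi m)^{1/2}m^{1/2+\sigma}\leq X^{1/2}.
\]
The parabolic Sobolev inequality for $\zeta^2\sqrt m$, together with \eqref{ent}, yields
\[
X\leq C\Big(\sup_t\int\phi m+\iint|\nabla(\zeta^2\sqrt m)|^2\Big)\leq C(1+X^{1/2}).
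\]
So $X\leq C$, and \eqref{RH} follows from \eqref{ent}.

\step3{The flux} Let $a=1/(q+1)$. Then $(1-a)/q=a$ and $1-2a=\alpha$. By H\"older's inequality on $Q_1$,
\begin{align*}
\iint n|\nabla c|&\leq\Big(\iint n|\nabla c|^2\Big)^a\|n\|_{L^q}^{1-a}\Big(\iint|\nabla c|\Big)^{\alpha},\\
\iint n|\nabla c|&\leq\Big(\iint\frac{n|\nabla c|^2}c\Big)^{1/2}\Big(\iint nc\Big)^{1/2}.
\end{align*}
Now \eqref{flux} follows from \eqref{RH}, the bound $c\leq K$ and Lemma \ref{lem:energy}.
\end{proof}

\section{Proofs of main results}

We begin with the local estimate. Existence and uniqueness are then proved on an arbitrary interval $(0,T)$, $0<T\leq\infty$, which covers Theorem \ref{thm:L} as well.

\subsection*{Proof of Theorem \ref{thm:MV}}
For $z'\in Q_{R/2}(z)$, rescaling $Q_{R/2}(z')$ to $Q_2$ produces an admissible triple. It is therefore enough to show that admissible triples satisfy
\begin{equation}\label{goal}
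n(0,0)\leq C\fint_{Q_2}n,\qquad|\nabla c(0,0)|^2\leq CM,\qquad\text{where }M=1+\fint_{Q_2}n.
\end{equation}
For $j\geq0$ set
\[
a_j=\fint_{Q_{r_j}}n,\qquad b_j=\fint_{Q_{r_j}}|\nabla c|,\qquad f_j=\fint_{Q_{r_j}}n|\nabla c|,\qquad Z_j=r_ja_j+b_j.
\]
After rescaling, Lemma \ref{lem:energy} and \eqref{flux} give
\begin{equation}\label{scaled}
r_jb_j\leq C,\qquad r_j^3f_{j+1}\leq C\min\big\{(r_jb_j)^\alpha r_jZ_j,\ (r_jZ_j)^{1/2}\big\}.
\end{equation}
Apply \eqref{dyadic}, rescaled to $Q_{1/2}$, to $w=n$ and $F=-n(u+\nabla c)$. Apply it also in $Q_1$ to $w=\partial_ic$ and $F=-(nc+u\cdot\nabla c)e_i$. We obtain
\begin{align}
a_k&\leq Ca_0+C\sum_{j<k}r_j(f_{j+1}+a_j),\label{rec-a}\\
b_k&\leq Cb_0+C\sum_{j<k}r_j(a_j+b_j).\label{rec-b}
\end{align}

\step1{The oxygen is almost flat at most scales} Let $\theta_j=(r_jb_j)^\alpha+r_j$. We claim that for every $\eta>0$,
\begin{equation}\label{most}
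\sum_{j<l}\theta_j\leq\eta l+C_\eta\qquad\text{for all }l.
\end{equation}
Given $0<\kappa<1$, put $E_j=B_{r_j}\times(-r_j^2,-\kappa r_j^2)$ and $\beta_j=r_j^{-N}\iint_{E_j}|\nabla c|^2$. On $E_j$ we have $r_j^{-N}\leq C_\kappa g(x,-t)$, and each point lies in at most $C_\kappa$ of these sets. So $\sum_j\beta_j\leq C_\kappa$ by Lemma \ref{lem:energy}.

The same lemma, rescaled, gives $\iint_{Q_{r_j}}|\nabla c|^2\leq Cr_j^N$. The Cauchy-Schwarz inequality on $E_j$ and on $Q_{r_j}\setminus E_j$ then yields $r_jb_j\leq C(\sqrt{\beta_j}+\sqrt\kappa)$. Hence $r_jb_j\leq C\sqrt\kappa$ except for at most $C_\kappa/\kappa$ indices, and for those $r_jb_j\leq C$. Taking $\kappa$ small proves \eqref{most}.

\step2{A bound depending on $a_0$} We show that $a_0\leq A$ implies $|\nabla c(0,0)|\leq C_A$. The first flux bound in \eqref{scaled} turns \eqref{rec-a} into
\[
a_k\leq Ca_0+C\sum_{j<k}r_j^{-1}\theta_jZ_j.
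\]
Multiply by $r_k$ and sum over $k\leq l$. Since $\sum_{k>j}r_k=r_j$, we get
\[
\sum_{k\leq l}r_ka_k\leq Ca_0+C\sum_{j<l}\theta_jZ_j.
\]
Combining this with \eqref{rec-b} and $r_jb_j\leq\theta_jZ_j$ gives $Z_l\leq CZ_0+C\sum_{j<l}\theta_jZ_j$. As $Z_0\leq A+C$, it follows from \eqref{gron} that
\begin{equation}\label{Z}
Z_l\leq C_A\exp\Big(C\sum_{j<l}\theta_j\Big).
\end{equation}
By \eqref{most} with $\eta$ small, $Z_l\leq C_A2^{l/2}$. Then $r_lb_l\leq C_A2^{-l/2}$, and so $\sum_j\theta_j\leq C_A$. A second use of \eqref{Z} gives $b_l\leq C_A$ for all $l$. Finally, $b_l\to|\nabla c(0,0)|$ as $l\to\infty$.

\step3{Descent to the scale $M^{-1/2}$} Choose $k\geq0$ with $1\leq r_k^2M<4$. For $j<k$, the second flux bound in \eqref{scaled} gives
\[
r_jf_{j+1}\leq C\big(r_j^{-1}a_j^{1/2}+r_j^{-2}\big)\leq C\frac{r_k}{r_j}\big(a_j+r_k^{-2}\big).
\]
So by \eqref{rec-a}, for $l\leq k$,
\[
a_l\leq CM+C\sum_{j<l}\Big(\frac{r_k}{r_j}+r_j\Big)a_j.
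\]
The weights in parentheses have sum at most $3$. Hence $a_k\leq CM$ by \eqref{gron}, and $r_k^2a_k\leq C$. Step 2, applied to the triple rescaled by $r_k$, gives $r_k|\nabla c(0,0)|\leq C$. This is the second inequality in \eqref{goal}.

\step4{The linear bound} Apply the inequality just proved in the cylinders $Q_1(z')$, $z'\in Q_1$. It gives $|u+\nabla c|\leq C\sqrt M\leq C/r_k$ on $Q_1$. If $M\leq2$, then \eqref{linMV} in $Q_1$ yields $n(0,0)\leq Ca_0\leq C\fint_{Q_2}n$. If $M>2$, then \eqref{linMV} in $Q_{r_k}$ yields
\[
n(0,0)\leq Ca_k\leq CM\leq2C\fint_{Q_2}n.
\]
This completes the proof of \eqref{goal}.\qed

\subsection*{Proof of Theorem \ref{thm:E}}
We first turn Theorem \ref{thm:MV} into an a priori estimate in terms of the data.

\begin{proposition}\label{prop}
Let $0\leq c_0\leq K$ and let $n_0$ be a density. Let $[c,n,u]$ satisfy (i) and (ii) of Definition \ref{def:sol}, with $|u|_T\leq1$. Then \eqref{bd-n} and \eqref{bd-c} hold for $0<t<T$, and finite mass is conserved. For $t<T$, $R^2\geq t$ and $r^2<T$,
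\begin{gather}
\int_{B_R(x)}n(t)+t^{-1/2}\int_0^t\!\!\int_{B_R(x)}n|\nabla c|\leq C\mu(R),\label{mass}\\
\int_0^{r^2}\!\!\fint_{B_r(x)}|\nabla c|^2\leq C.\label{carl}
\end{gather}
In particular, $\|n\|_{\Y_{2,T}}\leq C\|n_0\|_{\M_{\sqrt T}}$.
\end{proposition}

\begin{proof}
Let $z=(y,s)$ and $r=\sqrt s/2$, so that $r|u|\leq1$ on $Q_r(z)$. By the strong maximum principle and forward uniqueness for linear equations, each of $c,n$ is positive or identically zero. If both are positive, Theorem \ref{thm:MV} applies in $Q_r(z)$. If one vanishes, its conclusions follow from \eqref{grad} and \eqref{linMV}. With Lemma \ref{lem:energy} we get in all cases
\begin{equation}\label{cell}
\iint_{Q_{r/2}(z)}n|\nabla c|\leq Cr^{N+1}\sup_{Q_{r/2}(z)}n\leq Cr^{-1}\iint_{Q_r(z)}n.
\end{equation}

For $R^2\geq t$ let $\nu(R)=\sup_{y,\,s\leq t}\int_{B_R(y)}n(s)$, which is finite by (ii). For $s\leq t$, sum \eqref{cell} over a maximal $r/2$-separated set of points $y\in B_R(x)$. This gives
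\[
\int_{15s/16}^s\int_{B_R(x)}n|\nabla c|\leq Cs^{-1/2}\int_{3s/4}^s\int_{B_{2R}(x)}n\leq C\sqrt s\,\nu(R).
\]
Summing over $s=(15/16)^it$, $i\geq0$, we find
\begin{equation}\label{totalflux}
\int_0^t\!\!\int_{B_R(x)}n|\nabla c|\leq C\sqrt t\,\nu(R).
\end{equation}
Let $\chi$ be a standard cutoff with $\mathbf 1_{B_R(x)}\leq\chi\leq\mathbf 1_{B_{2R}(x)}$. We have $\frac d{ds}\int\chi n=\int n(\Delta\chi+(u+\nabla c)\cdot\nabla\chi)$. Hence, for some $C_1\geq1$ and all $s\leq t$,
\begin{equation}\label{transport}
\Big|\int\chi n(s)-\int\chi\,dn_0\Big|\leq C_1\frac{\sqrt t}R\,\nu(R).
\end{equation}
For $R\geq2C_1\sqrt t$ this implies $\nu(R)\leq2\mu(2R)\leq C\mu(R)$. The bound $\nu(R)\leq C\mu(R)$ extends to all $R\geq\sqrt t$ by monotonicity of $\nu$ and a covering. Together with \eqref{totalflux}, it proves \eqref{mass}.

The upper bounds in \eqref{bd-n} and \eqref{bd-c} follow from Theorem \ref{thm:MV}, the bound on $\nu(\sqrt t)$ and Lemma \ref{lem:M}(a). For the lower bound, \eqref{transport} gives
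\[
\mu(R)\leq CR^N\|n(t)\|_\infty+C\frac{\sqrt t}R\mu(R),
\]
and we take $R$ to be a large multiple of $\sqrt t$. If $n_0$ is finite, letting $R\to\infty$ in \eqref{transport} gives conservation of mass. The $\Y_{2,T}$ bound follows from \eqref{mass} for radii at least $\sqrt t$, and from \eqref{bd-n} for smaller radii.

Finally, test $(\partial_t-\Delta+u\cdot\nabla)c^2\leq-2|\nabla c|^2$ on $(\delta,r^2)$ with a spatial cutoff at scale $r$. Since $\int_0^{r^2}\|u(s)\|_\infty ds\leq2r$, letting $\delta\to0$ gives \eqref{carl}.
\end{proof}

We now construct the solution. By \eqref{BX} and the contraction principle, the Navier-Stokes equation $U=e^{t\Delta}u_0-\B(U,U)$ has a solution with $\|U\|_{\X_T}\leq2\varepsilon_0$. At positive times it is smooth, with bounded derivatives. For $0<\delta<T$, the shift $U_\delta(t)=U(t+\delta)$ solves the same equation with datum $U(\delta)$, and $|U_\delta|_{T-\delta}\leq2\varepsilon_0$.

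\step1{Uniform bounds} Let $[c_\delta,n_\delta,u_\delta]$ be the maximal solution of Lemma \ref{lem:local} with data $[e^{\delta\Delta}c_0,e^{\delta\Delta}n_0,U(\delta)]$. The regularization increases neither $\|c_0\|_\infty$ nor $\mu$. The function $w_\delta=u_\delta-U_\delta$ satisfies
\begin{equation}\label{weq}
w_\delta=-\B(U_\delta,w_\delta)-\B(w_\delta,u_\delta)-\LL n_\delta.
\end{equation}
For $S<\min(T_*,T-\delta)$ let $y(S)=\|w_\delta\|_{\Y_{1,S}}$. Since $w_\delta$ is bounded and uniformly continuous on $\rn\times[0,S]$, the function $y$ is continuous and $y(0+)=0$.

Suppose $y(S)\leq2\varepsilon_0$. Then $|u_\delta|_S\leq4\varepsilon_0\leq1$. Proposition \ref{prop}, \eqref{BY} and \eqref{LY} give
\[
y(S)\leq\tfrac12y(S)+C\|\nabla\Phi\|\|n_0\|_{\M_{\sqrt T}}\leq\tfrac12y(S)+C\varepsilon.
\]
Take $\varepsilon\leq1$ so small that this forces $y(S)\leq\varepsilon_0/C_0$. By continuity, $y(S)\leq\varepsilon_0/C_0$ for all $S<\min(T_*,T-\delta)$. Proposition \ref{prop} now bounds $n_\delta$ and $\nabla c_\delta$ away from $t=0$. Hence $T_*\geq T-\delta$.

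\step2{Passage to the limit} All these bounds are uniform in $\delta$. By Lemma \ref{lem:local}, along a sequence $\delta\to0$ we have $c_\delta\to c$ and $n_\delta\to n$ in $C^{2,1}_{loc}$, and $w_\delta\to w$ locally uniformly, on $\rn\times(0,T)$. Put $u=U+w$. Then (i) holds, and $\|u\|_{\X_T}\leq3\varepsilon_0$ by \eqref{BX}.

Fix $(x,t)$ in \eqref{weq}. For each $s\in(0,t)$, the spatial integrals converge by the kernel bounds and dominated convergence. By \eqref{conv} and \eqref{Lpoint} with $r\to0$, they are bounded by a multiple of $(t-s)^{-1/2}(s^{-1/2}+s^{-1/p})$, uniformly in $\delta$. So \eqref{weq} passes to the limit, and adding the equation for $U$ gives (iii).

For $\varphi\in C_c^\infty(\rn)$ and small $t$, the equations and \eqref{mass} give
\[
\Big|\int(c_\delta(t)-c_\delta(0))\varphi\Big|+\Big|\int(n_\delta(t)-n_\delta(0))\varphi\Big|\leq C_\varphi(1+\mu(1))\sqrt t.
\]
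Thus the limit attains the initial data. The two bounds in (ii) pass to the limit directly. All remaining assertions follow from Proposition \ref{prop} applied to $[c,n,u]$.\qed

\subsection*{Proof of Theorem \ref{thm:U}}
Let $[c_i,n_i,u_i]$, $i=1,2$, be solutions with the same data and $\|u_i\|_{\X_T}\leq4\varepsilon_0$. Denote their difference by $[\tilde c,\tilde n,\tilde u]$ and put $\kappa=\|c_0\|_\infty$. By \eqref{uniq} we can choose $S<T$ such that $\omega_S:=\|n_0\|_{\M_{\sqrt S}}$ is finite and
\begin{equation}\label{smallS}
\kappa\,\omega_S(1+\omega_S)\leq\varepsilon\leq1,\qquad\omega_S\|\nabla\Phi\|\leq\varepsilon.
\end{equation}
In particular, $\kappa(1+\omega_S)^2\leq K+2$. By Lemma \ref{lem:local}, it suffices to prove equality on $(0,S)$.

Proposition \ref{prop} and \eqref{grad} give
\begin{equation}\label{known}
\|n_i\|_{\Y_{2,S}}\leq C\omega_S,\qquad|\nabla c_i|_S\leq C\kappa(1+\omega_S).
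\end{equation}
So the drifts $V_i=u_i+\nabla c_i$ satisfy $|V_i|_S\leq A$ with $A=A(N,K)$. Set $D=|V_1-V_2|_S$, which is finite.

\step1{The density} We have
\begin{equation}\label{neq}
\partial_t\tilde n-\Delta\tilde n=-\nabla\cdot\big(\tilde nV_1+n_2(V_1-V_2)\big).
\end{equation}
Let $t\leq R^2<S$ and test with the function $\psi$ of Lemma \ref{lem:adjoint} for $V=V_1$. As $s\to0$, $\tilde n(s)$ tends to $0$ in distributions, with uniformly bounded mass on unit balls. Also $\psi(s)$ converges uniformly and is dominated by $C\rho$. Hence $\int\tilde n(s)\psi(s)\to0$. Since $\int\rho\,n_2(s)\leq C\mu(R)$ by \eqref{mass}, we obtain
\begin{align*}
\Big|\int\tilde n(t)\psi(t)\Big|&\leq\int_0^t\!\!\int n_2|V_1-V_2||\nabla\psi|\\
&\leq CD\mu(R)\int_0^t\big(s^{-1}(s/t)^\beta+s^{-1/2}(t-s)^{-1/2}\big)\,ds\leq CD\mu(R).
\end{align*}
Taking the supremum over $\psi(t)$ gives $R^2\fint_{B_R(x_0)}|\tilde n(t)|\leq C\omega_SD$. Next apply \eqref{linMV} to \eqref{neq} in $Q_{\sqrt t/2}(x,t)$, using this bound with $R=\sqrt t$ and \eqref{known}. The result is $t\|\tilde n(t)\|_\infty\leq C\omega_SD$. Therefore
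\begin{equation}\label{dn}
\|\tilde n\|_{\Y_{2,S}}\leq C\omega_SD.
\end{equation}

\step2{The velocity} We have $\tilde u+\B(u_1,\tilde u)+\B(\tilde u,u_2)=-\LL\tilde n$. The map $v\mapsto\B(u_1,v)+\B(v,u_2)$ has norm at most $1/2$ both on $\X_S$ and on $\Y_{1,S}\subset\X_S$. So $\tilde u$ is the sum of a Neumann series which converges in $\Y_{1,S}$. By \eqref{LY}, \eqref{dn} and \eqref{smallS},
\begin{equation}\label{du}
\|\tilde u\|_{\Y_{1,S}}\leq C\|\nabla\Phi\|\,\omega_SD\leq C\varepsilon D.
\end{equation}

\step3{The oxygen} By \eqref{mass}, \eqref{carl} and $u_i\in\X_S$, the function $n_ic_i+u_i\cdot\nabla c_i$ is integrable on $B_1(x)\times(0,S)$, uniformly in $x$. Duhamel's formula then shows that $c_i(t)\to c_0$ in $L^1_{loc}$. So the bounded function $|\tilde c|$ has zero initial trace. Moreover,
\begin{equation}\label{ceq}
\partial_t\tilde c-\Delta\tilde c+u_1\cdot\nabla\tilde c+n_1\tilde c=G,\qquad G=-\tilde nc_2-\tilde u\cdot\nabla c_2.
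\end{equation}
Since $n_1\geq0$, Kato's inequality gives $(\partial_t-\Delta)|\tilde c|+\nabla\cdot(u_1|\tilde c|)\leq|G|$. Writing $\|\tilde c\|_\infty$ for the supremum over $\rn\times(0,S)$, we deduce
\[
|\tilde c(t)|\leq C_0|u_1|_S\|\tilde c\|_\infty+\int_0^te^{(t-s)\Delta}|G|\,ds.
\]
Put $E=\kappa\|\tilde n\|_{\Y_{2,S}}+\kappa(1+\omega_S)\|\tilde u\|_{\Y_{1,S}}$. By \eqref{conv} and \eqref{known}, the integrand is at most $CE(t^{-1}+t^{-1/2}s^{-1/2})$. As $C_0|u_1|_S\leq1/4$, it follows that $\|\tilde c\|_\infty\leq CE$.

We also have $t\|G(t)\|_\infty\leq CE$. Apply \eqref{grad} to \eqref{ceq} with right side $G-n_1\tilde c$. Using \eqref{smallS}, \eqref{dn} and \eqref{du}, we get
\[
|\nabla\tilde c|_S\leq C(1+\omega_S)E\leq C\kappa\,\omega_S(1+\omega_S)D+C\kappa(1+\omega_S)^2\varepsilon D\leq C\varepsilon D.
\]

Together with \eqref{du}, this gives $D\leq C\varepsilon D$ with $C=C(N,p,K)$. After decreasing $\varepsilon$ we conclude that $D=0$. Then $\tilde n$, $\tilde u$ and $\tilde c$ vanish on $(0,S)$, which proves uniqueness.

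For continuous dependence, the Navier-Stokes solutions $U_j$ with data $u_0^j$ converge to $U$ in $\X_T$ by \eqref{BX}. The bounds in the proof of Theorem \ref{thm:E} are uniform in $j$, so Step 2 of that proof applies with $U_j$ in place of $U_\delta$. Every subsequence thus has a further subsequence converging locally uniformly to a solution with data $[c_0,n_0,u_0]$ and $\|u\|_{\X_T}\leq4\varepsilon_0$. By uniqueness, the whole sequence converges.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:M}]
(a) The lower bound follows from $g(x,t)\geq C^{-1}t^{-N/2}$ for $|x|\leq\sqrt t$. For the upper bound, cover $\rn$ by a lattice of balls of radius $\sqrt t$ and sum the Gaussian weights. The last assertion follows from the characterization $\|f\|_{\dot B^{-2}_{\infty,\infty}}\approx\sup_tt\|e^{t\Delta}f\|_\infty$, see \cite{L}.

(b) This is the usual argument for the maximality of Besov spaces. A nonnegative distribution $f$ is a Radon measure. Fix $\varphi\in C_c^\infty$ with $\varphi\geq\mathbf 1_{B_1}$. Then
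\[
r^{2-N}f(B_r(x))\leq\langle r^2f(x+r\,\cdot),\varphi\rangle\leq C\|r^2f(x+r\,\cdot)\|_E=C\|f\|_E.
\]

(c) For the plane $\{x_1=x_2=0\}$ we have $\mu(r)=Cr^{N-2}$ and $e^{t\Delta}n_0=(4\pi t)^{-1}e^{-(x_1^2+x_2^2)/4t}$. Hence $\int_{B_1}|e^{t\Delta}n_0|^2\geq C^{-1}t^{-1}$ for $t<1$, which is not integrable at $t=0$.

(d) For $L^{N/2}$, use $r^{2-N}n_0(B_r(x))\leq C\|n_0\|_{L^{N/2}(B_r(x))}$ and absolute continuity of the integral. For $\overline{V\mathscr L^{-1}_{2,N-2}}$, note that $e^{t\Delta}n_0\geq C^{-1}r^{-N}n_0(B_r(x))$ on $B_r(x)\times(r^2/2,r^2)$. Therefore
\[
\big(r^{2-N}n_0(B_r(x))\big)^2\leq Cr^{2-N}\int_0^{r^2}\!\!\int_{B_r(x)}|e^{t\Delta}n_0|^2.
\]
If $N=2$, then $\|n_0\|_\M$ is the total mass, and $\omega(n_0)$ dominates the mass of every atom. Suppose $n_0$ is finite and $n_0(B_{r_j}(x_j))\to\omega(n_0)>0$. Then the sequence $x_j$ is bounded, and any limit point is an atom of mass at least $\omega(n_0)$.
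\end{proof}

\end{document}
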